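# Local constancy, finiteness and primitive comparison for proper morphisms of log rigid spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao, Lan, Liu and Zhu proved finiteness and primitive comparison for the Kummer étale cohomology of a proper log smooth rigid space over a field. We extend their theorem to every proper log smooth morphism over an arbitrary fs base, with no exactness or saturation hypothesis. The higher direct images of a torsion local system are local systems, commute with all base changes, and vanish above twice the relative dimension. For arbitrary proper morphisms we give a necessary and sufficient condition for finiteness.

## 1. Introduction

Let $K$ be a complete nonarchimedean extension of $\mathbb Q_p$. A *log space* is an fs log adic space, in the sense of [DLLZ], that is locally of finite type over $\operatorname{Spa}(K,\mathcal O_K)$. Fibre products are taken in the fs category.

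Fix $\Lambda=\mathbb Z/n$ with $n\ge2$, where $p$ may divide $n$. Unless they are called étale, sheaves are sheaves of $\Lambda$-modules on the Kummer étale site. *Lisse* means locally constant with finite stalks. We write $\varepsilon\colon X_{\text{két}}\to X_{\text{ét}}$ for the projection, and $\underline f$ for the morphism of rigid spaces underlying $f$. When $K$ is perfectoid, "almost" refers to the maximal ideal of $\mathcal O_K$.

### Previous results

The main theorem of [DLLZ] is Theorem 6.2.1, which extends results of Scholze [Sc] and Li–Pan [LP]. Let $K$ be algebraically closed, $X$ proper and log smooth over $K$, and $L$ a lisse $\mathbb F_p$-sheaf. The theorem says that $H^i(X_{\text{két}},L)$ is finite and that
$$H^i(X_{\text{két}},L)\otimes\mathcal O_K/p\longrightarrow H^i(X_{\text{két}},L\otimes\mathcal O^+_X/p)$$
is an almost isomorphism. The groups $H^i(X_{\text{két}},L)$ vanish for $i\gg0$, and for $i>2\dim X$ in the normal crossings case.

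The best related results that I know are the following.

* **Without log structures.** Smooth proper direct images preserve local systems [SW, Thm. 10.5.1]. Proper direct images preserve Zariski-constructible sheaves [BH]. Primitive comparison holds for all proper morphisms [Za], [He].
* **Over a point.** The theorem above holds for boundary strata of normal crossings divisors [LLZ, Thm. 2.2.1]. It also holds for admissibly smooth spaces over a divisible log point [DY, Thm. 8.3]. These spaces arise from saturated log smooth morphisms.
* **In families.** Local constancy is proved in [DLLZ, Cor. 6.3.5] when source and target are smooth with normal crossings log structures, and the map between the complements of the divisors is also proper.
* **Log blow-ups.** Shao [Sh] proves a proper base change theorem and a relative primitive comparison theorem for fs log rigid varieties. He deduces that local systems and $\mathcal O^+/p$ are (almost) acyclic for log blow-ups. He also constructs global resolutions of log smooth spaces.

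### Results

**Theorem A.** *Let $f\colon X\to Y$ be a proper log smooth morphism of log spaces, and let $L$ be a lisse sheaf on $X$.*

1. *Every $R^if_*L$ is lisse.*
2. *The formation of $Rf_*L$ commutes with every base change $W\to Y$ of log spaces.*
3. *If $\Omega^{\log}_{X/Y}$ has rank at most $d$, then $R^if_*L=0$ for $i>2d$.*
4. *If $K$ is perfectoid and $n=p$, then $R^if_*(L\otimes\mathcal O_X^+/p)$ is almost isomorphic to the finite locally free module $R^if_*L\otimes\mathcal O^+_Y/p$.*

The base $Y$ may be singular and may carry any fs log structure. The morphism $f$ need not be exact, saturated or vertical. Part (1) is the $p$-adic counterpart of a theorem of Kajiwara and Nakayama on complex log analytic spaces [KN, Thm. 0.1].

To drop log smoothness we need some definitions. A sheaf is *Zariski-constructible* (*zc*) if, Kummer étale locally, it has the form $\varepsilon^*G$ with $G$ a Zariski-constructible étale sheaf. Lisse sheaves are zc. Remark 3.4 gives an equivalent definition by stratifications.

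For $f\colon X\to Y$ and a geometric point $\bar x$ over $x\in X$, consider the map
$$\overline{\mathcal M}^{\rm gp}_{Y,f(\bar x)}\longrightarrow\overline{\mathcal M}^{\rm gp}_{X,\bar x}.\tag{1.1}$$
Following Nakayama [Na], call $f$ *log injective* if (1.1) is always injective. Let $r_f(x)$ be the rank of its cokernel. The set $X^{\ge r}=\{r_f\ge r\}$ is Zariski closed, as one sees in a chart. Put
$$\delta(f)=\sup\big(r+2\dim(X^{\ge r}\cap X_y)\big),$$
where the supremum runs over $r\ge 0$ and classical points $y\in Y$ for which the intersection is nonempty.

**Theorem B.** *Let $f\colon X\to Y$ be any proper morphism of log spaces.*

1. *The functors $R^if_*$ all preserve zc sheaves if and only if $f$ is log injective.*

*Now let $F$ be a zc sheaf on $X$.*

2. *If $f$ is log injective, then $R^if_*F=0$ for $i>\delta(f)$.*
3. *If $f$ is exact, then $Rf_*F$ commutes with every base change.*
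4. *If $K$ is perfectoid and $n=p^s$, then $R^if_*F\otimes\mathcal O_Y^+/p^s\to R^if_*(F\otimes\mathcal O_X^+/p^s)$ is an almost isomorphism.*

A morphism to a point with trivial log structure is log injective. So the finiteness and comparison statements of [DLLZ] hold for every proper log space and every zc sheaf, with the explicit vanishing bound $\delta$.

### What is new

To my knowledge, Theorem A over a general base and parts (1) and (2) of Theorem B are new. Parts (3) and (4) of Theorem B and Lemma 6.2(1) overlap with [Sh], and I claim no priority for them. They are proved here in the form that the new results require. When $Y$ is a point with trivial log structure, Theorem A(3) can also be deduced from [Sh] and [DLLZ].

Several ideas are borrowed. The factorization in §5 follows Nakayama [Na]. Invariance under log blow-ups goes back to Fujiwara and Kato (see [Il, §6]). Exactification is from [IKN, (A.4.4)], and it is used in a similar way in [IKNU, §2.1].

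The central step is in §7. There we test local constancy on discs with one particular log structure of rank two. This turns the problem into a purity statement on toric varieties.

## 2. Preliminaries

### Cited results

An étale sheaf on a rigid space is zc if it is lisse on the strata of a locally finite stratification by Zariski locally closed subsets. Besides the foundations in [DLLZ] and standard étale cohomology of varieties, we use the following results.

* **(E1)** Zc étale sheaves are stable under kernels, cokernels, extensions, tensor products and pullbacks. Being zc is an étale local property. On an affinoid $\operatorname{Spa}R$, every zc sheaf comes from a constructible sheaf on $\operatorname{Spec}R$ [BH, §3, especially Thm. 3.5 and Prop. 3.7].
* **(E2)** Higher direct images of zc étale sheaves under proper maps are zc, and they commute with all base changes of rigid spaces [BH, Thms. 3.10 and 3.15].
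* **(E3)** Let $K$ be perfectoid, $h$ a proper map of rigid spaces, and $G$ a bounded complex of étale $\mathbb F_p$-sheaves with zc cohomology. Then $Rh_*G\otimes\mathcal O^+/p\to Rh_*(G\otimes\mathcal O^+/p)$ is an almost isomorphism [Za, Lemma 7.3.7].
* **(E4)** For proper $h$, the geometric stalk of $R^ih_*G$ at a classical point is $H^i$ of the geometric fibre. It vanishes when $i$ exceeds twice the dimension of that fibre [Hu, 2.6.1, 2.8.3]. Higher direct images of constructible sheaves under morphisms of $K$-schemes of finite type commute with analytification [Hu, 3.8.1].
* **(E5)** For a proper exact morphism of noetherian fs log schemes, Kummer étale higher direct images of torsion sheaves commute with every noetherian fs base change [Na, Thm. 5.1]. We use this only for log schemes finite over $K$.
* **(E6)** A lisse étale sheaf on the punctured closed disc extends to a lisse sheaf on the disc with the log structure defined by the origin [DLLZ, Thm. 4.6.1].

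### The Kummer tower

For an fs monoid $P$, put $A_P=\operatorname{Spec}K[P]$ and $\mathbb E_P=\operatorname{Spa}K\langle P\rangle$. A chart is a strict morphism $X\to\mathbb E_P$. We take $P^{\rm gp}$ torsion-free unless we say otherwise.

Given a chart, put $X_m=X\times_{\mathbb E_P}\mathbb E_{\frac1mP}$. This is a finite Kummer étale cover of $X$. After adjoining $\mu_m$, it is Galois with group $\Gamma_m=\operatorname{Hom}(P^{\rm gp},\mu_m)$ [DLLZ, 4.1.6]. Colimits over $m$ are ordered by divisibility.

Let $\tilde x$ be a log geometric point over a geometric point $\bar x$. Lift it compatibly to the $X_m$, with underlying geometric points $\bar x_m$. Every quasi-compact Kummer étale neighbourhood of $\tilde x$ becomes strict étale over some $X_m$ [DLLZ, 4.2.5]. Hence, for $B\in D^+(X_{\text{két}})$,
$$\mathcal H^q(B)_{\tilde x}=\varinjlim_m\big(R^q\varepsilon_*(B|_{X_m})\big)_{\bar x_m}.\tag{2.1}$$

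Near $\bar x$ we can take $P=\overline{\mathcal M}_{X,\bar x}$ [DLLZ, 2.3.13]. Then $\bar x_m$ is the only lift of $\bar x$. The inertia group
$$I_x=\varprojlim_m\Gamma_m=\operatorname{Hom}(\overline{\mathcal M}^{\rm gp}_{X,\bar x},\widehat{\mathbb Z}(1))$$
acts on (2.1) through deck transformations. Taking the colimit of the Cartan–Leray spectral sequences gives
$$(R\varepsilon_*B)_{\bar x}=R\Gamma(I_x,B_{\tilde x}),\tag{2.2}$$
as in [DLLZ, 4.4.27]. For any chart, the inertia group of $X_m$ at a point over $x$ is $mI_x$.

**Lemma 2.1.**

1. *A sheaf $F$ has the form $\varepsilon^*G$ if and only if every $I_x$ acts trivially on $F_{\tilde x}$. In that case $G=\varepsilon_*F$, and $G$ is lisse if $F$ is.*
2. *The functor $R\varepsilon_*$ commutes with strict base change.*
3. *For a flat étale sheaf $N$ we have $R\varepsilon_*B\otimes N\cong R\varepsilon_*(B\otimes\varepsilon^*N)$.*
4. *We have $R^q\varepsilon_*\varepsilon^*G\cong G\otimes\bigwedge^q\overline{\mathcal M}^{\rm gp}_X(-q)$, functorially in $X$. This sheaf is zc if $G$ is.*
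5. *Let $\varphi\colon W\to Y$ be strict, where $Y$ has a chart. For an étale sheaf $G$ on $W$,*
$$(R^i\varphi_*\varepsilon^*G)_{\tilde y}=\varinjlim_m\big(R^i\underline\varphi_{m*}(G|_{W_m})\big)_{\bar y_m}.$$

*Proof.* The stalk of $\varepsilon^*G$ at $\tilde x$ is $G_{\bar x}$ with trivial action. So (2.2) gives (2), (3), and all of (1) except the last claim.

For that claim, choose on an étale neighbourhood of $\bar x$ a map from a finite constant sheaf to $G$ that is bijective at $\bar x$. Applying $\varepsilon^*$ gives a map of lisse sheaves, so the map is bijective near $\bar x$.

For $G=\Lambda$, (4) is [DLLZ, 4.4.29]. The general case follows from (2.2), because $H^q(I_x,G_{\bar x})=G_{\bar x}\otimes H^q(I_x,\Lambda)$. In a chart, $\overline{\mathcal M}^{\rm gp}_X$ is constant along the finitely many strata indexed by the faces of $P$. This gives constructibility.

For (5), use (2.1) and $R\varepsilon_*R\varphi_{m*}=R\underline\varphi_{m*}R\varepsilon_*$. The sheaf $\overline{\mathcal M}^{\rm gp}_{W_m}$ maps into $n\overline{\mathcal M}^{\rm gp}_{W_{mn}}$. By (4), the transition from $m$ to $mn$ therefore kills $R^q\varepsilon_*\varepsilon^*G$ for $q>0$. Only the row $q=0$ of the Leray spectral sequence survives in the colimit. ∎

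## 3. Zariski-constructible sheaves

Zc sheaves are clearly stable under pullback. A zc sheaf is zero if its stalks over classical points are zero.

**Lemma 3.1.**

1. *Let $X$ be quasi-compact with a chart, and let $F$ be zc. Then for some $m$ we have $F|_{X_m}=\varepsilon^*G$ with $G$ zc.*
2. *Zc sheaves are stable under kernels, cokernels and extensions.*
3. *If $F$ is zc, then every $R^q\varepsilon_*F$ is zc.*

*Proof.* (1) Choose a finite covering by quasi-compact objects as in the definition of zc. It becomes a strict étale covering over some $X_m$. Now apply Lemma 2.1(1) and (E1).

(2) Work locally. Kernels and cokernels are handled by (1) and (E1). For an extension, we may assume that inertia acts trivially on the two outer terms. Each $\sigma\in I_x$ then satisfies $(\sigma-1)^2=0$ on the middle term, so $\sigma^n=1$. Over $X_n$ the whole extension therefore comes from the étale site, and (E1) applies.

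(3) We may assume that we are in the situation of (1). The fibre powers of $X_m$ over $X$ are finite over $X$. On each of them, $F$ is $\varepsilon^*$ of a zc sheaf. By Lemma 2.1(4) and (E2), all terms of the Čech spectral sequence computing $R\varepsilon_*F$ are zc. ∎

**Lemma 3.2.** *Let $f\colon X\to Y$ be proper and let $F$ be zc. Suppose that, locally on $Y$, there is an $m$ such that $mI_y$ acts trivially on $(R^qf_*F)_{\tilde y}$ for all $y$ and $q$. Then all $R^qf_*F$ are zc.*

*Proof.* Put $B=Rf_*F$. After localizing and replacing $Y$ by $Y_m$, we have $\mathcal H^q(B)=\varepsilon^*G_q$ for étale sheaves $G_q$. The complex $R\varepsilon_*B=R\underline f_*R\varepsilon_*F$ has zc cohomology, by Lemma 3.1(3) and (E2).

Assume inductively that $G_a$ is zc for $a<q$. Then $R\varepsilon_*\tau_{<q}B$ has zc cohomology by Lemma 2.1(4). Hence so does $R\varepsilon_*\tau_{\ge q}B$, whose cohomology sheaf in degree $q$ is $G_q$. ∎

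Let $\mathbb D_{K'}$ denote the closed unit disc over a finite extension $K'$ of $K$.

**Lemma 3.3.** *Let $G$ be a zc étale sheaf on a rigid space $Y$. Suppose that $\gamma^*G$ is lisse near $0$ for every $K'$ and every $\gamma\colon\mathbb D_{K'}\to Y$. Then $G$ is lisse.*

*Proof.* By (E1) we may assume that $Y=\operatorname{Spa}R$ and that $G$ comes from a constructible sheaf $\mathcal G$ on $\operatorname{Spec}R$. It suffices to show that $\mathcal G$ is lisse near each closed point $y$.

Choose an affine étale neighbourhood $(U,u)$ of $y$ and a map $\phi\colon M\to\mathcal G|_U$ from a finite constant sheaf that is bijective at $u$. The set $Z$ where $\phi$ is not bijective is constructible. We must show that $u\notin\overline Z$.

Suppose that $u\in\overline Z$. The punctured spectrum of $\mathcal O_{U,u}$ is Jacobson. So there is an integral closed subscheme through $u$, of dimension one at $u$, whose generic point lies in $Z$. Its normalization analytifies to a smooth rigid curve near a point above $u$. That point has a neighbourhood isomorphic to some $\mathbb D_{K'}$, centred at the point.

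Shrink this disc so that the pullback of $G$ is lisse and the punctured disc maps into $Z$. Then $\phi$ pulls back to a map of lisse sheaves that is bijective at $0$ and nowhere else. This is impossible. ∎

**Remark 3.4** (not used below). A sheaf $F$ is zc if and only if it is lisse on the strata of a locally finite Zariski locally closed stratification.

Indeed, the last proof shows that the lisse locus of a zc étale sheaf is Zariski open and dense. This property descends along the finite open surjections $X_m\to X$, so it holds for any zc sheaf $F$. Induction on dimension then gives a stratification.

Conversely, on an affinoid with a chart we may take finitely many connected strata, with $\overline{\mathcal M}$ constant along each. The exponent of the inertia action is constant on each such stratum. So some $F|_{X_m}$ has the form $\varepsilon^*G$, and $G$ is zc by Lemma 2.1(1).

## 4. The comparison map: Theorem B(4)

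Since $\mathcal O^+/p^s$ is flat over $\mathbb Z/p^s$, filtering $F$ by powers of $p$ reduces us to $s=1$.

The map $\varepsilon^*(\mathcal O^+_{\text{ét}}/p)\to\mathcal O^+_{\text{két}}/p$ is an isomorphism. Indeed, let $(l,l^+)$ be the completed algebraic closure of the residue field at a point. Then both stalks equal $l^+/p$; see the proof of [DLLZ, 4.5.7].

Let $B$ be the cone of
$$Rf_*F\otimes\mathcal O_Y^+/p\longrightarrow Rf_*(F\otimes\mathcal O_X^+/p).$$
Let $V$ be an affinoid object of $Y_{\text{két}}$. The base change $f_V\colon X_V\to V$ is proper. The complex $G=R\varepsilon_*(F|_{X_V})$ is bounded by (2.2), and it has zc cohomology by Lemma 3.1(3). By Lemma 2.1(3), $R\varepsilon_*(B|_V)$ is the cone of
$$R\underline f_{V*}G\otimes\mathcal O^+_V/p\longrightarrow R\underline f_{V*}(G\otimes\mathcal O^+_{X_V}/p).$$
This cone is almost zero by (E3). Hence $H^i(V_{\text{két}},B)$ is almost zero for all $V$ and $i$. Sheafifying shows that $B$ is almost zero. ∎

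## 5. Finiteness and base change: Theorem B(1)–(3)

**Lemma 5.1.** *If $f\colon X\to Y$ is proper and $F$ is zc, then $Rf_*F$ commutes with every strict base change $W\to Y$.*

*Proof.* We may assume that $Y$ has a chart. By (2.1), it suffices to check the base change map after restricting to each $W_m=W\times_YY_m$ and applying $R\varepsilon_*$.

By Lemma 2.1(2), it then becomes the étale base change map for the complex $R\varepsilon_*F$ on $X\times_YY_m$. The underlying square of rigid spaces is cartesian, because $W_m\to Y_m$ is strict. So Lemma 3.1(3) and (E2) apply. ∎

**Lemma 5.2.** *Let $h\colon X\to Y$ be strict and proper, and let $F$ be zc. Then the sheaves $R^ih_*F$ are zc and commute with every base change. Suppose that $F$ is supported on a Zariski closed set whose classical fibres have dimension at most $e$. Then they vanish for $i>2e$.*

*Proof.* The assertions are Kummer étale local on $Y$. A chart of $Y$ is also a chart of $X$, so by Lemma 3.1(1) we may assume $F=\varepsilon^*G$. Lemma 2.1(5) and (E2) give
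$$\varepsilon^*R\underline h_*G\cong Rh_*\varepsilon^*G.$$
Any base change of $h$ is again strict, with the ordinary fibre product as underlying space. Now apply (E2) and (E4). ∎

Factor the proper morphism $f$ as
$$X\xrightarrow{\ g\ }X'\xrightarrow{\ h\ }Y,$$
where $X'$ is the rigid space underlying $X$, with the log structure $f^*\mathcal M_Y$. Thus $h$ is strict and $\underline g$ is the identity.

For $x\in X$, write $x'=g(x)$. Let $J_x$ and $H_x$ be the kernel and image of $I_x\to I_{x'}$. Dualizing (1.1) shows that $J_x\cong\widehat{\mathbb Z}^{r_f(x)}$. It also shows that $H_x$ has finite index exactly when (1.1) is injective.

**Lemma 5.3.** *For every sheaf $F$ on $X$, there is an isomorphism of $I_{x'}$-modules*
$$(R^qg_*F)_{\tilde x'}\cong\operatorname{Ind}_{H_x}^{I_{x'}}H^q(J_x,F_{\tilde x}),$$
*where the induced module consists of locally constant functions.*

*Proof.* Use the chart $\overline{\mathcal M}_{X',\bar x}$ of $X'$. Let $\rho_m\colon X\times_{X'}X'_m\to X$ be the resulting $\Gamma_m$-torsor. The point $\bar x$ has a unique lift to $X'_m$, and $\rho_{m*}$ is exact [DLLZ, 4.5.2]. So (2.1) gives
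$$(R^qg_*F)_{\tilde x'}=\varinjlim_m\big(R^q\varepsilon_*\rho_{m*}\rho_m^*F\big)_{\bar x}.$$

The stalk of $\rho_{m*}\rho_m^*F$ at $\tilde x$ is the module of functions $\Gamma_m\to F_{\tilde x}$. The group $I_x$ acts on it diagonally, and the deck group acts by translation. By (2.2), the colimit is $H^q(I_x,C(I_{x'},F_{\tilde x}))$, where $C$ denotes locally constant functions.

The group $J_x$ acts trivially on $I_{x'}$, so
$$H^b(J_x,C(I_{x'},F_{\tilde x}))=C(I_{x'},H^b(J_x,F_{\tilde x})).$$
This module is acyclic for $H_x$, because $I_{x'}\cong H_x\times(I_{x'}/H_x)$ as an $H_x$-space. Its $H_x$-invariants form the stated induced module. The Hochschild–Serre spectral sequence finishes the proof. ∎

*Proof of Theorem B(1).* Suppose that $f$ is log injective. In a chart $P\to Q$ of $f$, the map (1.1) depends only on a face of $Q$, and there are finitely many faces. So locally on $X$ there is an $a\ge1$ with $aI_{x'}\subset H_x$ for all $x$. By Lemma 3.1(1), locally there is also a $b\geq 1$ such that every $bI_x$ acts trivially on $F_{\tilde x}$.

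Since $I_{x'}$ is abelian, Lemma 5.3 shows that $abI_{x'}$ acts trivially on $(R^qg_*F)_{\tilde x'}$. By Lemma 3.2, the sheaves $R^qg_*F$ are zc. Lemma 5.2 and the Leray spectral sequence now show that the $R^if_*F$ are zc.

Conversely, suppose that (1.1) fails to be injective somewhere. In a chart, the failure locus is a union of Zariski locally closed strata. So it contains a classical point $x$. Let $F$ be $\varepsilon^*$ of the skyscraper sheaf $\Lambda$ at $x$.

By Lemma 5.3, $g_*F$ is supported at $x$, and its stalk there is the infinite module $C(I_{x'}/H_x,\Lambda)$. By (2.1), the stalk of $f_*F=h_*g_*F$ over $f(x)$ is a nonempty finite sum of such modules. Hence $f_*F$ is not zc. ∎

*Proof of Theorem B(2).* The group $J_x$ has cohomological dimension $r_f(x)$. By Lemma 5.3, the zc sheaf $R^qg_*F$ is therefore supported on $X^{\ge q}$. Lemma 5.2 gives $R^ah_*R^qg_*F=0$ whenever $a+q>\delta(f)$. ∎

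*Proof of Theorem B(3).* Exact morphisms are stable under fs base change. They are log injective, because the kernel of (1.1) is then a subgroup of a sharp monoid.

By Lemma 5.2, it suffices to prove base change for $g$ along an arbitrary morphism $Z\to X'$. Both sides of the base change map have zc cohomology, by part (1). So we may check the map at a classical point $z\in Z$.

By Lemma 5.1, we may replace $Z$ by $z$ and $X'$ by the image of $z$, each with its induced log structure. All four spaces in the square are now finite over $K$. Such log spaces are the same as finite fs log schemes over $K$, and they have the same Kummer étale topoi. Now (E5) applies. ∎

## 6. Toric purity and modifications

**Lemma 6.1.** *Let $Q$ be a torsion-free fs monoid and let $t\in Q$. Let $Z$ be either $\mathbb E_Q$ or the strict closed subspace $\{e=0\}$ for some $e\in Q$. Write $j\colon Z\cap\{t\ne0\}\to Z$ for the inclusion.*

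*Let $x\in Z$, and let $S\subset Q$ be the face of elements that do not vanish at $x$. In the second case, assume that $e$ is not in the face generated by $S$ and $t$. Then $M\to(Rj_*M)_{\tilde x}$ is an isomorphism for every finite $\Lambda$-module $M$.*

*Proof.* Let $\mathcal Z_m\subset A_{\frac1mQ}$ be the scheme corresponding to $Z_m$. Let $j_m\colon\mathcal W_m\to\mathcal Z_m$ be the inclusion of $\{t\ne0\}$. By Lemma 2.1(5) and (E4),
$$(R^qj_*M)_{\tilde x}=\varinjlim_m(R^qj_{m*}M)_{z_m},$$
where $z_m$ is the geometric point of $\mathcal Z_m$ given by $\bar x_m$.

Choose a splitting $Q+S^{\rm gp}\cong S^{\rm gp}\oplus Q/S$. Near $z_m$, it identifies $(\mathcal Z_m,\mathcal W_m)$ with the product of a torus and the analogous pair for $Q/S$. These identifications are compatible as $m$ varies.

By smooth base change, we may therefore assume that $Q$ is sharp and that $z_m$ is the vertex. Everything is now defined over $\mathbb Q$, so we may compute with complex points.

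Take a cocharacter that is positive on $Q\smallsetminus\{0\}$. It gives an action of $\mathbb R_{>0}$ that preserves $\mathcal W_m(\mathbb C)$ and makes $\mathcal Z_m(\mathbb C)$ a cone with apex $z_m$. Hence
$$(R^qj_{m*}M)_{z_m}=H^q(\mathcal W_m(\mathbb C),M).$$

Let $S'$ be the face generated by $t$. The affine toric variety $\{t\ne0\}$ has a closed orbit $O_m$, which is a torus with character group $\frac1mS'^{\rm gp}$. This orbit lies in $\mathcal W_m$. In the second case this uses the hypothesis $e\notin S'$.

Take a cocharacter that is zero on $S'$ and positive on $Q\smallsetminus S'$. It gives a deformation retraction of $\mathcal W_m(\mathbb C)$ onto $O_m(\mathbb C)$. So the stalk in question is $\varinjlim_m H^q(O_m(\mathbb C),M)$.

The map $O_{mn}\to O_m$ is the $n$-th power map of a torus. It is the identity on $H^0=M$ and zero on $H^q$ for $q>0$. ∎

For an fs monoid $P$, put $\sigma_P=\operatorname{Hom}(P,\mathbb R_{\ge0})$. Let $\Sigma$ be a finite rational subdivision of $\sigma_P$. For $s\in\Sigma$, let $P_s\subset P^{\rm gp}$ consist of the elements that are nonnegative on $s$.

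The spaces $\mathbb E_{P_s}$ glue to a log space $\mathbb E_\Sigma$. It is the preimage of $\mathbb E_P$ under the analytification of the toric map $A_\Sigma\to A_P$. In particular $\mathbb E_\Sigma\to\mathbb E_P$ is proper and surjective.

For a homomorphism $P\to Q$ with dual map $\phi\colon\sigma_Q\to\sigma_P$, computing the saturated pushouts gives
$$\mathbb E_Q\times_{\mathbb E_P}\mathbb E_\Sigma=\mathbb E_{\phi^{-1}\Sigma},\qquad \phi^{-1}\Sigma=\{\tau\cap\phi^{-1}(s):\tau\text{ a face of }\sigma_Q,\ s\in\Sigma\}.\tag{6.1}$$

A *modification* is a morphism $Y'\to Y$ that is, étale locally on $Y$, the pullback of some $\mathbb E_\Sigma\to\mathbb E_P$ along a chart. Allowing torsion in $P$ gives the same notion, since the torsion subgroup splits off. By (6.1), modifications are stable under base change.

**Lemma 6.2.** *Let $\pi\colon Y'\to Y$ be a modification.*

1. *If $L$ is lisse on $Y$, then $L\cong R\pi_*\pi^*L$.*
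2. *If $L'$ is lisse on $Y'$, then $\pi_*L'$ is lisse, $\pi^*\pi_*L'\cong L'$, and $R^q\pi_*L'=0$ for $q>0$.*

*Proof.* (1) Localizing on $Y$, we may assume that $L=M$ is constant. By Lemma 5.1, we may assume that $\pi$ is $\mathbb E_\Sigma\to\mathbb E_P$.

The map $\pi$ identifies the open loci where the two log structures are trivial. Let $j'$ and $j=\pi j'$ be their inclusions. In each affine piece this locus is $\{t\neq0\}$, where $t$ lies in no proper face. Lemma 6.1 gives $Rj'_*M=M$ and $Rj_*M=M$. Hence $R\pi_*M=M$.

(2) By (1), it suffices to show that $L'$ is constant Kummer étale locally on $Y$.

We first show that every geometric fibre $E$ of $A_\Sigma\to A_P$ is connected and simply connected. Splitting off a torus as in Lemma 6.1, we may assume that $P$ is sharp and that $E$ lies over the vertex. Since $E$ is proper and defined over $\mathbb Q$, we may work over $\mathbb C$.

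The fibre is connected by Zariski's main theorem. The space $A_\Sigma(\mathbb C)$ is simply connected, because $\Sigma$ contains a cone of full dimension [Fu, §3.2]. So any loop $c$ in $E(\mathbb C)$ bounds a disc in $A_\Sigma(\mathbb C)$.

Choose a neighbourhood $N$ of $E(\mathbb C)$ that retracts onto it, and a cocharacter $\lambda$ in the interior of $\sigma_P$. By properness, $\lambda(a)$ moves the disc into $N$ for small $a>0$. So $\lambda(a)c$ is null-homotopic in $E(\mathbb C)$. It is also homotopic to $c$ there, which proves the claim.

Now take $Y$ affinoid and $Y'=Y\times_{\mathbb E_P}\mathbb E_\Sigma$. Over the piece of $Y'$ with chart $P_s$, the cover $Y'\times_YY_m$ is the $m$-th Kummer cover for that chart. After replacing $Y$ by some $Y_m$, Lemmas 3.1(1) and 2.1(1) therefore give $L'=\varepsilon^*G$ with $G$ lisse.

By the claim and rigid GAGA, $G$ is constant on the geometric fibres over classical points. So $\underline\pi^*\underline\pi_*G\to G$ is bijective at classical points. Both sheaves are zc by (E2), so this map is an isomorphism.

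Finally, let $\bar y$ be any geometric point of $Y$. On an étale neighbourhood $U$, choose a map $M\to\underline\pi_*G$ from a finite constant sheaf that is bijective at $\bar y$. Its pullback $M\to G$ is a map of lisse sheaves. The set where this map is not bijective is closed and misses the fibre over $\bar y$. Remove its closed image from $U$. Then $G$ is constant over $U$. ∎

**Lemma 6.3.** *Let $f\colon X\to Y$ be a morphism of log spaces, with $X$ quasi-compact and $Y$ admitting a chart $P$. Then there is a modification $Y'\to Y$ such that $X\times_YY'\to Y'$ is exact.*

*Proof.* Cover $X$ by finitely many étale pieces on which $f$ has fs charts $P\to Q_\alpha$, possibly with torsion [DLLZ, 2.3.21, 2.3.22]. Let $\phi_\alpha$ be the dual maps.

Cutting $\sigma_P$ by finitely many rational hyperplanes, choose $\Sigma$ with the following property: for every $\alpha$ and every face $\tau$ of $\sigma_{Q_\alpha}$, the cone $\phi_\alpha(\tau)$ is a union of cones of $\Sigma$. Put $Y'=Y\times_{\mathbb E_P}\mathbb E_\Sigma$.

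A cone $\tau'=\tau\cap\phi_\alpha^{-1}(s)$ in (6.1) has image $s'=\phi_\alpha(\tau)\cap s$. This is a convex union of faces of $s$, so it is a face of $s$.

At a point of the stratum indexed by $\tau'$, the map of characteristic monoids is pullback of nonnegative integral linear functions along $\tau'\to s'$. Since $\tau'\to s'$ is surjective, a linear function on $s'$ is nonnegative whenever its pullback is. This is exactness. ∎

## 7. Proof of Theorem A

A *test disc* $T$ is a disc $\mathbb D_{K'}$, with coordinate $z$, equipped with the chart
$$\mathbb Nt\oplus\mathbb Ne\longrightarrow\mathcal O,\qquad t\mapsto z,\quad e\mapsto0.$$
The generator $e$ lets us handle discs that lie inside the locus where the log structure of the base is nontrivial.

**Lemma 7.1.** *Let $Y$ have a chart $\alpha\colon P\to\mathcal O_Y$, and let $\gamma\colon\mathbb D_{K'}\to Y$ be a morphism of rigid spaces. After shrinking the disc around $0$ and rescaling $z$, the map $\gamma$ underlies a morphism of log spaces $T\to Y$.*

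*Proof.* The set $S=\{a\in P:\gamma^*\alpha(a)\ne0\}$ is a face of $P$. After shrinking, we can write
$$\gamma^*\alpha(a)=u(a)z^{v(a)}\qquad(a\in S),$$
with homomorphisms $u\colon S\to\mathcal O(\mathbb D_{K'})^\times$ and $v\colon S\to\mathbb N$. Since $S^{\rm gp}$ is a direct summand of $P^{\rm gp}$, both extend to $P^{\rm gp}$, with $v$ now taking values in $\mathbb Z$.

Choose $w\colon P\to\mathbb N$ with $w^{-1}(0)=S$. After adding a large multiple of $w$ to $v$, we have $v(P)\subset\mathbb N$. Then $a\mapsto u(a)\,t^{v(a)}e^{w(a)}$ is a homomorphism $P\to\Gamma(T,\mathcal M_T)$ that lifts $\gamma^*\alpha$. It defines the required morphism. ∎

**Proposition 7.2.** *Let $W\to T$ be log smooth and exact. Let $j_W$ be the inclusion of $\{z\ne0\}$ in $W$. Then $L\cong Rj_{W*}j_W^*L$ for every lisse sheaf $L$ on $W$.*

*Proof.* The hypotheses persist under Kummer étale localization on $W$, so we may assume that $L$ is constant. By [DLLZ, 3.1.4], we may also assume that there is a torsion-free chart $\mathbb Nt\oplus\mathbb Ne\to Q$ for which $W$ is strict étale over $\{e=0\}\subset\mathbb E_Q$.

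Only points $x$ with $z(x)=0$ need to be checked. Let $S$ be the face of elements of $Q$ that do not vanish at $x$. The characteristic monoid of $T$ at $0$ is $\mathbb Nt\oplus\mathbb Ne$, so the map $\mathbb Nt\oplus\mathbb Ne\to Q/S$ is exact.

Suppose that $e$ lay in the face generated by $S$ and $t$. Then $kt-e$ would lie in $Q/S$ for some $k$. Exactness would force $kt-e\in\mathbb Nt\oplus\mathbb Ne$, which is false. So Lemma 6.1 applies at $x$. ∎

We now prove Theorem A.

**Step 1: part (1) for exact $f$.** By Theorem B, the sheaves $R^if_*L$ are zc and commute with all base changes. Locally on $Y$, only finitely many of them are nonzero. Working Kummer étale locally, we may assume that $Y$ has a chart and that $R^if_*L=\varepsilon^*G_i$ for all $i$, with $G_i$ zc.

By Lemma 3.3, it suffices to show that $\gamma^*G_i$ is lisse near $0$ for every $\gamma\colon\mathbb D_{K'}\to Y$. Shrink the disc so that all $\gamma^*G_i$ are lisse away from $0$, and so that $\gamma$ lifts to a morphism $T\to Y$ as in Lemma 7.1.

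Let $f_T\colon X_T\to T$ be the base change. It is proper, log smooth and exact. Put $B=Rf_{T*}L_T$. By Theorem B(3),
$$\mathcal H^i(B)=\varepsilon^*\gamma^*G_i.$$
Write $j=j_T$. Proposition 7.2, applied to $X_T$, gives
$$B\cong Rf_{T*}Rj_{X_T*}j_{X_T}^*L_T\cong Rj_*j^*B.\tag{7.1}$$

By (E6), the restriction of $\gamma^*G_i$ to the punctured disc extends to a lisse sheaf on the disc with chart $\mathbb Nt$. Let $N_i$ be the pullback of this extension to $T$. Then $N_i$ is lisse and $j^*N_i\cong j^*\mathcal H^i(B)$.

Proposition 7.2, applied to $T$ itself, gives $Rj_*j^*\mathcal H^i(B)\cong N_i$. So the hypercohomology spectral sequence for (7.1) collapses, and $\mathcal H^i(B)\cong N_i$. By Lemma 2.1(1), $\gamma^*G_i$ is lisse.

**Step 2: part (3) for exact $f$.** Let $y$ be a classical point of $Y$. Étale locally, take $P=\overline{\mathcal M}_{Y,\bar y}$ and an injective chart $P\to Q$ as in [DLLZ, 3.1.4]. Then $\operatorname{rk}Q^{\rm gp}-\operatorname{rk}P^{\rm gp}\le d$, and $X_y$ is étale over $y\times_{\mathbb E_P}\mathbb E_Q$.

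Consider the stratum of $X_y$ on which the nonvanishing elements of $Q$ form a given face $S$. It has dimension at most $\operatorname{rk}S^{\rm gp}$. Since $f$ is log injective, on this stratum we have
$$r_f=\operatorname{rk}Q^{\rm gp}-\operatorname{rk}S^{\rm gp}-\operatorname{rk}P^{\rm gp}\le d-\operatorname{rk}S^{\rm gp}.$$
Thus $\dim(X^{\ge r}\cap X_y)\le d-r$, and so $\delta(f)\le2d$. Theorem B(2) gives the vanishing.

**Step 3: parts (1) and (3) in general.** Work étale locally on $Y$. By Lemma 6.3, there is a modification $\pi\colon Y'\to Y$ such that the base change $f'\colon X\times_YY'\to Y'$ is exact. Let $\pi_X\colon X\times_YY'\to X$ be the induced modification, and put $L'=\pi_X^*L$. By Lemma 6.2(1),
$$Rf_*L\cong Rf_*R\pi_{X*}L'\cong R\pi_*Rf'_*L'.$$

By Steps 1 and 2, the sheaves $R^if'_*L'$ are lisse and vanish for $i>2d$. By Lemma 6.2(2), the same holds for $R^if_*L=\pi_*R^if'_*L'$. That lemma also shows that the base change map
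$$\pi^*Rf_*L\longrightarrow Rf'_*L'\tag{7.2}$$
is an isomorphism. This holds for every modification that makes $f$ exact.

**Step 4: part (2).** The assertion is local on $Y$, so we keep the notation of Step 3. Let $u\colon W\to Y$ be any morphism, and let
$$\beta\colon u^*Rf_*L\longrightarrow Rf_{W*}L_W$$
be the base change map. Let $\pi_W\colon W'=W\times_YY'\to W$ be the induced modification. It makes $f_W$ exact.

Three base change maps are already known to be isomorphisms:

* the map for $f$ along $\pi$, by (7.2);
* the map for $f_W$ along $\pi_W$, again by (7.2);
* the map for $f'$ along $W'\to Y'$, by Theorem B(3).

By transitivity of base change, $\pi_W^*\beta$ is an isomorphism. The source and target of $\beta$ have lisse cohomology. Applying $R\pi_{W*}$ and Lemma 6.2(1) shows that $\beta$ is an isomorphism.

Finally, part (4) follows from part (1) and Theorem B(4). ∎

## 8. Complements

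The first complement removes from [DLLZ, Cor. 6.3.5] the smoothness hypotheses on $X$ and $Y$ and the properness hypothesis on the interiors.

**Corollary 8.1.** *Let $f\colon X\to Y$ be proper and log smooth, and let $(L_s)_s$ be a torsion-free $\mathbb Z_p$-local system on $X_{\text{két}}$. Then $(R^if_*L_s)_s$ is a $\mathbb Z_p$-local system on $Y_{\text{két}}$, in the sense of [DLLZ, 6.3.1].*

*Proof.* We may assume that $Y$ is connected. By Theorem A, we can regard each $R^if_*L_s$ as a finite module over the Kummer étale fundamental group of $Y$. Put $V^i=\varprojlim_sR^if_*L_s$.

Take the long exact sequences of $0\to L_a\to L_{a+s}\to L_s\to0$ and pass to the limit over $a$. This gives
$$0\to V^i/p^s\to R^if_*L_s\to V^{i+1}[p^s]\to0.$$
The pro-$p$ module $V^i$ is finitely generated, since $V^i/p$ is finite. The transition maps of $(V^{i+1}[p^s])_s$ are multiplication by $p$, so this system is pro-zero. Hence $(R^if_*L_s)_s$ is pro-isomorphic to $(V^i/p^s)_s$. ∎

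**Sharpness.** The bound $2d$ is attained by $\mathbb P^d$ with trivial log structure. The bound $\delta=2e+r$ is attained by $\mathbb P^e$ with the constant log structure $\mathbb N^r$ whose generators map to $0$. This follows from Lemma 2.1(4).

**The base $\operatorname{Spa}(C,C^+)$.** Theorem 6.2.1 of [DLLZ] allows a general valuation subring $C^+$ of the algebraically closed field $C$. This case reduces to ours as follows.

Let $X$ be proper and fs over $\operatorname{Spa}(C,C^+)$, and let $L$ be a lisse $\mathbb F_p$-sheaf. Let $u\colon X^\circ\to X$ be the base change to $\operatorname{Spa}(C,\mathcal O_C)$. Formula (2.2) and Lemma 2.1(2),(3) hold on $X$ with the same proofs.

For an étale sheaf $G$, the stalk of $Ru_*u^*G$ at $\operatorname{Spa}(l,l^+)$ is the stalk of $G$ at the generization $\operatorname{Spa}(l,l^+\mathcal O_C)$ [Hu, 2.6.1]. By (2.2), generization does not change the stalks of $R^q\varepsilon_*L$. It changes the stalks of $\mathcal O^+/p$ only by an almost isomorphism.

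Restriction to $X^\circ$ therefore preserves $H^i(L)$, and it preserves $H^i(L\otimes\mathcal O^+/p)$ up to almost isomorphism. So finiteness, the vanishing bounds and primitive comparison hold for $X$ as well.

## References

* [BH] B. Bhatt, D. Hansen, *The six functors for Zariski-constructible sheaves in rigid geometry*, Compos. Math. 158 (2022); arXiv:2101.09759.
* [DLLZ] H. Diao, K.-W. Lan, R. Liu, X. Zhu, *Logarithmic adic spaces: some foundational results*, arXiv:1912.09836.
* [DY] H. Diao, Z. Yao, *Logarithmic $A_{\rm inf}$-cohomology*, arXiv:2402.15154.
* [Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.
* [He] B. Heuer, *The Primitive Comparison Theorem in characteristic $p$*, arXiv:2402.00836.
* [Hu] R. Huber, *Étale Cohomology of Rigid Analytic Varieties and Adic Spaces*, Vieweg, 1996.
* [Il] L. Illusie, *An overview of the work of K. Fujiwara, K. Kato, and C. Nakayama on logarithmic étale cohomology*, Astérisque 279 (2002).
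* [IKN] L. Illusie, K. Kato, C. Nakayama, *Quasi-unipotent logarithmic Riemann–Hilbert correspondences*, J. Math. Sci. Univ. Tokyo 12 (2005).
* [IKNU] T. Ito, K. Kato, C. Nakayama, S. Usui, *On log motives*, arXiv:1712.09815.
* [KN] T. Kajiwara, C. Nakayama, *Higher direct images of local systems in log Betti cohomology*, J. Math. Sci. Univ. Tokyo 15 (2008), 291–323.
* [LLZ] K.-W. Lan, R. Liu, X. Zhu, *De Rham comparison and Poincaré duality for rigid varieties*, arXiv:1912.13030.
* [LP] S. Li, X. Pan, *Logarithmic de Rham comparison for open rigid spaces*, arXiv:1801.01779.
* [Na] C. Nakayama, *Logarithmic étale cohomology I*, Math. Ann. 308 (1997).
* [Sc] P. Scholze, *$p$-adic Hodge theory for rigid-analytic varieties*, Forum Math. Pi 1 (2013).
* [Sh] X. Shao, *Log blow-ups and global resolutions in rigid geometry*, arXiv:2610.31265.
* [SW] P. Scholze, J. Weinstein, *Berkeley Lectures on $p$-adic Geometry*, Princeton University Press, 2020.
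* [Za] B. Zavyalov, *Almost coherent modules and almost coherent sheaves*, arXiv:2110.10773.
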